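\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tph}{\widetilde\varphi}
\newcommand{\tq}{\widetilde q}

\begin{document}

\title{Stress intensity factors for two nearly touching coplanar cracks in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two flat cracks lie in the same plane of a three-dimensional elastic solid, at a small distance $\ep$ from each other. We find the leading term of all three stress intensity factors along the ligament between them, with a uniform remainder, for arbitrary anisotropy and arbitrary smooth loading. For quadratic contact, as between two penny-shaped cracks, the blow-up rate is $\ep^{-1/2}|\log\ep|^{-2}$. For contact of order $n$ the power of the logarithm is $n/(n-1)$. The proof combines a local expansion, uniform in the aspect ratio of the ligament, with a differential equation for the crack opening across scales.
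\end{abstract}

\section{Introduction}

Brittle solids often fail through the coalescence of cracks. Just before two cracks merge, they are separated by a thin ligament, and the stress intensity factors along it decide whether it breaks. In this paper we determine how these factors grow as the ligament between two coplanar cracks closes.

We first recall the corresponding problem for inclusions at distance $\ep$. Between rigid inclusions the stress is at most of order $\ep^{-1/2}$ in two dimensions and $(\ep|\log\ep|)^{-1}$ in three \cite{BLL15,BLL17}, and its singular part in the plane was identified in \cite{KY}. Between two circular holes it grows like $\ep^{-1/2}$ \cite{CM}. Cavities in three dimensions were recently studied in \cite{LZ}. In all these problems the gap is a thin layer, and the field changes rapidly in only one direction.

Cracks behave differently. In the plane, the exact solution for two collinear cracks \cite{Willmore} gives a stress intensity factor of order $\ep^{-1/2}|\log\ep|^{-1}$. In space the ligament resembles a thin fibre. A line has zero capacity in $\RR^3$, but a fibre loses its capacity only logarithmically, so every length scale between the gap and the size of the cracks affects the leading term.

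The interaction of coplanar penny-shaped cracks has been studied at least since Collins \cite{Collins}, who obtained expansions for well separated cracks. Close spacings were treated numerically by Fabrikant for normal and shear loads \cite{Fab87,Fab89} and by Kachanov and Laures \cite{KL}. Legrand and Lazarus \cite{LL} computed the motion of the fronts up to coalescence. The closest analytical work known to us is that of Nazarov and Polyakova \cite{NP}, who constructed asymptotic expansions for narrow bridges between coplanar cracks in an isotropic solid under normal loading. That problem is scalar, and we claim no priority for the form of the rate in that case. We know of no proof of the blow-up rate under shear or in an anisotropic solid. There the problem is a nonlocal system, and no maximum principle is available.

Our aim is to settle the question for coplanar cracks with smooth fronts and contact of finite order, in any homogeneous elastic solid. We obtain one formula for all three modes, valid uniformly along the facing parts of the fronts. The power of the logarithm depends only on the order of contact. The material, the load and the global shape enter through a single vector, and we show that this vector is nonzero for generic loads.

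The formal picture behind the result is that of slender-body theory \cite{KR,MNP}. We do not solve the slender-body equation. Instead we prove a priori estimates for the exact solution at each scale, and link the scales by an ordinary differential equation.

Section \ref{sec:results} contains the results. In Section \ref{sec:form} the problem is reduced to an equation on the crack plane. Section \ref{sec:local} gives the local expansion of the traction across the ligament. In Section \ref{sec:global} we determine its amplitude and prove the theorems. Two lemmas are proved in the appendices.

\section{Statement of results}\label{sec:results}

Points of $\RR^3$ are written $(x,x_3)$ with $x=(x_1,x_2)$. Let $D_1,D_2\subset\RR^2$ be bounded open sets with $C^\infty$ boundaries whose closures meet only at the origin. Near the origin we assume that
$$D_1=\{x_2>f_1(x_1)\},\qquad D_2=\{x_2<f_2(x_1)\},\qquad f_j(0)=f_j'(0)=0,$$
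and that, for some $\kappa>0$ and some even integer $n\ge2$,
$$f_1(s)-f_2(s)=\kappa s^n+O(|s|^{n+1}).$$
Two tangent disks have $n=2$. For small $\ep>0$ the cracks are $\Omega_\ep\times\{0\}$, where
$$\Omega_\ep=(D_1+\ep e_2)\cup D_2 .$$
The ligament is the region $y_-(x_1)<x_2<y_+(x_1)$, with $y_-=f_2$ and $y_+=f_1+\ep$. Its width is
$$h(x_1)=\ep+f_1(x_1)-f_2(x_1).$$

The elasticity tensor $\mathbb C$ is constant, has the usual symmetries, and is positive definite on symmetric matrices. Given a load $p\in C_c^\infty(\RR^2;\RR^3)$, let $u$ be the finite energy solution, unique up to a rigid motion, of
\begin{equation}\label{bvp}
\begin{cases}
\nabla\cdot\sigma=0,\quad\sigma=\mathbb C\nabla u&\text{in }\RR^3\setminus(\overline{\Omega_\ep}\times\{0\}),\\
\sigma e_3=-p&\text{on both faces of the cracks.}
\end{cases}
\end{equation}
Traction-free cracks under a uniform remote stress $\sigma^\infty$ correspond to $p=\sigma^\infty e_3$ near the cracks. The total traction on the crack plane is $q=p+\sigma e_3$.

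At a point $x\in\p\Omega_\ep$, let $N$ be the unit normal in the plane pointing out of the crack, and set
$$K(x)=\lim_{d\to0+}\sqrt{2\pi d}\;q(x+dN).$$
The components of $K$ along $e_3$, $N$ and the tangent to the front are the stress intensity factors $K_I$, $K_{II}$ and $K_{III}$.

Our main result reads as follows. It is proved in subsection \ref{sec:proofs}.

\begin{theorem}\label{thm:main}
There are $\delta_*>0$ and a linear map $k:C_c^\infty(\RR^2;\RR^3)\to\RR^3$, depending only on $\mathbb C$, $D_1$ and $D_2$, with the following properties. Let $0<\ep\le\delta_*^n$, $|x_1|\le\delta_*$ and $h=h(x_1)$. At both front points $x=(x_1,y_\pm(x_1))$ the limit $K(x)$ exists, and
\begin{equation}\label{mainK}
K(x)=\frac{k(p)+O(|\log h|^{-1})}{\sqrt h\;|\log h|^{n/(n-1)}} .
\end{equation}
Inside the ligament,
\begin{equation}\label{mainq}
q(x)=\frac{k(p)+O(|\log h|^{-1})}{|\log h|^{n/(n-1)}\sqrt{2\pi\,(y_+-x_2)(x_2-y_-)}} .
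\end{equation}
The implied constants are independent of $\ep$ and $x$. Moreover, $k$ is onto.
\end{theorem}

Thus the leading term is present for every load outside a subspace of codimension three. For uniform loads on an isotropic solid we can say more.

\begin{theorem}\label{thm:iso}
Let the solid be isotropic with Poisson ratio $\nu\in(-1,\frac12)$, and let $p=\sigma^\infty e_3$ near the cracks.
\begin{itemize}
\item[\rm(i)] We have $k_3(p)=c\,\sigma^\infty_{33}$ with $c>0$.
\item[\rm(ii)] The vector $(k_1(p),k_2(p))$ is a linear function of $(\sigma^\infty_{13},\sigma^\infty_{23})$. This function is invertible for all $\nu$ outside a finite set, which depends only on $D_1,D_2$ and does not contain $0$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Let the cracks be penny-shaped, of any radii, and let $k(p)\neq0$. This holds, for example, under uniform tension in an isotropic solid. Then the maximum of $|K|$ over the two arcs $x_2=y_\pm(x_1)$, $|x_1|\le\delta_*$, equals
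$$\frac{|k(p)|}{\sqrt\ep\,|\log\ep|^2}\Big(1+O\Big(\frac1{|\log\ep|}\Big)\Big).$$
\end{cor}

\begin{proof}
Apply \eqref{mainK} with $n=2$. We have $h\ge\ep$, with equality at $x_1=0$. The functions $h^{-1/2}|\log h|^{-2}$ and $h^{-1/2}|\log h|^{-3}$ decrease for $h<e^{-6}$, a range that we may assume by taking $\delta_*$ small.
\end{proof}

\begin{remark}
As $n\to\infty$, the exponent $n/(n-1)$ tends to the planar value $1$. The vector $k(p)$ is obtained as a limit, in \eqref{mean} and \eqref{defk}, and not in closed form. We do not know whether the finite set in Theorem \ref{thm:iso}(ii) is always empty.
\end{remark}

\section{Integral equation for two coplanar cracks}\label{sec:form}

\subsection{Reduction to the crack plane}

Let $\varphi=u|_{x_3=0+}-u|_{x_3=0-}$ be the crack opening. The following reduction is classical; see for instance \cite{Willis}. After Fourier transformation in $x$, the equilibrium equations become ordinary differential equations in $x_3$. Solving them on the two half-lines, with continuous traction, gives
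$$\sigma e_3|_{x_3=0}=-A\varphi .$$
Here $A$ is a Fourier multiplier whose symbol $a(\xi)$ is smooth for $\xi\ne0$ and homogeneous of degree one.

The elastic energy is $\frac12\la A\varphi,\varphi\ra$, so $a$ is Hermitian and, by the Korn and trace inequalities, positive definite. The energy is unchanged when $u(x,x_3)$ is replaced by $-u(-x,-x_3)$, so $a$ is even. Since $A$ is real, $a$ is then real and symmetric. For an isotropic solid with shear modulus $\mu$,
\begin{equation}\label{iso}
a(\xi)=\frac{\mu|\xi|}2\begin{pmatrix}I+\beta\,\xi\xi^T/|\xi|^2&0\\0&1+\beta\end{pmatrix},\qquad\beta=\frac\nu{1-\nu}.
\end{equation}

Up to and including subsection \ref{sec:ode}, we use only the following property.
\begin{itemize}
\item[(A)] The symbol $a(\xi)$ is a complex square matrix, of any size, which is smooth for $\xi\neq0$, even, homogeneous of degree one, and satisfies $\operatorname{Re}\,(a(\xi)z\cdot\bar z)\ge c|\xi||z|^2$ with $c>0$.
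\end{itemize}
Let $X_\ep$ be the space of functions in $H^{1/2}(\RR^2)$ that vanish almost everywhere outside $\Omega_\ep$, and let $[\,\cdot\,]$ be the $\dot H^{1/2}$ norm. Problem \eqref{bvp} becomes
\begin{equation}\label{weak}
\varphi\in X_\ep,\qquad\la A\varphi,\psi\ra=\la p,\psi\ra\quad\text{for all }\psi\in X_\ep .
\end{equation}
It has a unique solution by the Lax--Milgram lemma. The traction $q=p-A\varphi$ vanishes in $\Omega_\ep$.

Away from the origin, the kernel of $A$ is smooth and homogeneous of degree $-3$. By the formula for the Fourier transform of an even function of degree $-1$ in the plane, the kernel of $A^{-1}$ is
$$G(x)=\frac1{2\pi}\,a(x^\perp)^{-1},\qquad x^\perp=(-x_2,x_1).$$
It is even and homogeneous of degree $-1$. We put $g=G(e_1)=(2\pi)^{-1}a(e_2)^{-1}$.

\subsection{Scales}

To prove that $k$ is onto we shall need loads concentrated near the origin. We therefore write
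\begin{equation}\label{load}
p(x)=\delta^{-1}P(x/\delta),\qquad\sum_{j\le j_0}|\nabla^jP(x)|\le(1+|x|)^{-j_0},
\end{equation}
where $j_0$ is a large fixed integer. Any load has this form, for any given $\delta$, up to a constant factor. We fix a small $\rho_0>0$, depending only on the geometry, and assume
$$\ep^{1/n}\le\delta\le\rho_0/10 .$$
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\ep$, $\delta$, $P$ and the point considered. They depend on $a$ only through $c$ and finitely many derivatives on the unit circle.

Let $m=(y_++y_-)/2$ be the midline of the ligament, and set
$$r(s)=\max(|s|,\ep^{1/n}),\qquad t(s)=\log(1/r(s)).$$
For $|s|\le2\rho_0$ and $r=r(s)$ we have
\begin{equation}\label{geom}
h\asymp r^n,\qquad|h^{(j)}|\lesssim h\,r^{-j},\qquad|y_\pm|\lesssim r^2,\qquad|y_\pm'|\lesssim r .
\end{equation}
The size of the solution at scale $r$ is measured by
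$$M(r)=\|\varphi\|_{L^{4/3}(\omega_r)}+\min\Big(\frac r\delta,\frac\delta r\Big),\qquad d\omega_r=\frac{r\,dx}{(r+|x|)^3}.$$
The total mass of $\omega_r$ is $\pi$, and $M(r)\asymp M(r')$ when $r\asymp r'$. Testing \eqref{weak} with $\varphi$ and using $\dot H^{1/2}\subset L^4$ gives
\begin{equation}\label{energy}
\|\varphi\|_{L^4}+[\varphi]+\|q\|_{\dot H^{-1/2}}\lesssim\delta^{1/2}.
\end{equation}
The density of $\omega_r$ is at most $r^{-2}$. Hence, by H\"older's inequality,
\begin{equation}\label{crude}
M(r)\lesssim(\delta/r)^{1/2}\qquad\text{for }r\ge\delta .
\end{equation}

\section{Local expansion of the traction}\label{sec:local}

\subsection{Motivation and main idea}

This subsection is heuristic and is not used in the proofs. Let $Q(s)$ be the force per unit length carried by the ligament at $x_1=s$, and let $V$ be the typical crack opening at distance $r=e^{-t}$ from the origin.

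Seen from distances between $h$ and $r$, the ligament is a straight line force. The opening vanishes on the ligament and grows logarithmically away from it, so
$$V\approx2\log(r/h)\,gQ\approx2(n-1)\,t\,gQ .$$
On passing from one scale to the next, the opening is reduced by the two pieces of the ligament at $x_1\approx\pm r$, so $dV/dt\approx-2gQ$. The matrix $g$ cancels:
$$\frac{dV}{dt}\approx-\frac{\alpha}{t}\,V,\qquad\alpha:=\frac1{n-1}.$$
Thus $V\approx w\,t^{-\alpha}$ for some vector $w$, and $Q$ is of order $t^{-1-\alpha}$. The cancellation explains why the exponent does not depend on the material.

\smallskip\noindent\textbf{\textit{The difficulty.}}
The small parameter is only $1/t$, and the relative errors accumulate over about $|\log\ep|$ scales with weight $dt/t$. A relative error $o(1)$ at each scale would not give the leading term. We need pointwise control of $Q$ and of its variation, with a relative error $O(1/t)$.

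\smallskip\noindent\textbf{\textit{The approach.}}
At scale $r$ the ligament can be straightened by a map whose derivatives are bounded however thin the ligament is. Energy estimates then control all derivatives along the straightened strip. This leaves, on each cross-section, the logarithmic integral equation on an interval, which can be solved explicitly.

\subsection{Regularity along the ligament}

Fix $|s_0|\le\rho_0$, and write $r=r(s_0)$ and $M=M(r)$. On $U=(-\frac12,\frac12)^2$ define
$$\Phi(s,y)=\big(s_0+rs,\ m(s_0+rs)+r\lambda(s)y\big),\qquad\lambda(s)=\frac{h(s_0+rs)}{h(s_0)} .$$
By \eqref{geom}, $\lambda\asymp1$ and $\Phi=\Phi(0)+r\Psi$, where $\Psi$ and $\Psi^{-1}$ have uniformly bounded derivatives of every order. The ligament corresponds to the straight strip
$$\Sigma=\{|y|<\tau\},\qquad\tau=\frac{h(s_0)}{2r}\asymp r^{n-1}.$$
We take $\rho_0$ so small that $\tau\le1/8$. Put
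$$\tph=\varphi\circ\Phi,\qquad\tq=r\lambda\,q\circ\Phi .$$

Let $\chi,\chi'\in C_c^\infty(U)$ be real, with $\chi'=1$ near the support of $\chi$. Define
$$\cA v=\chi'\,r\lambda\,\big(A((\chi'v)\circ\Phi^{-1})\big)\circ\Phi .$$
By homogeneity of $A$, the factor $r$ scales out. By the coordinate invariance of the calculus \cite[\S18.1]{Hor}, $\cA$ is a classical pseudodifferential operator of order one. It is \emph{uniform}, meaning that its symbol seminorms are bounded independently of $\ep$ and $s_0$. Where $\chi'=1$, its principal symbol is $\lambda\,a(D\Psi^{-T}\xi)$.

The Jacobian of $\Phi$ is $r^2\lambda$. So for $v$ supported where $\chi'=1$,
\begin{equation}\label{coercive}
\operatorname{Re}\la\cA v,v\ra=r^{-1}\operatorname{Re}\la A(v\circ\Phi^{-1}),v\circ\Phi^{-1}\ra\gtrsim\|v\|_{H^{1/2}}^2 .
\end{equation}
The identity $A\varphi=p-q$ gives
\begin{equation}\label{loc}
\cA(\chi\tph)=-\chi\tq+[\cA,\chi](\chi'\tph)+R,\qquad\|R\|_{C^j}\lesssim M\quad(j\le j_0-2),
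\end{equation}
with $R$ supported in the support of $\chi$.

Indeed, $R$ has two parts. The first is $\chi r\lambda\,p\circ\Phi$. Its derivatives are $O(\min(r/\delta,\delta/r))$ by \eqref{load}; for $r>\delta$ we use that $|x|\ge r/2$ on $\Phi(U)$. The second comes from $A$ applied to $(1-\chi'^2\circ\Phi^{-1})\varphi$. By the decay of the kernel of $A$, its derivatives are $O(\|\varphi\|_{L^1(\omega_r)})$.

For a distribution $v(s,y)$ we write
$$v=O_\gamma(\Lambda)\qquad\text{if}\qquad\|\p_s^jv\|_{H^\gamma(\RR^2)}\lesssim\Lambda\quad\text{for }j=0,1,2,\dots$$
Each step below loses a bounded number of $s$-derivatives, so only finitely many $j$ are needed in all; $j_0$ is chosen to cover them. We use two standard facts.
\begin{itemize}
\item A uniform operator of order $l$ maps $O_\gamma(\Lambda)$ to $O_{\gamma-l}(\Lambda)$, because its commutators with $\p_s$ are again uniform of order $l$.
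\item By Peetre's inequality, $v=O_\gamma(\Lambda)$ if and only if $\|\la\xi_s\ra^j\la\xi_y\ra^\gamma\hat v\|_{L^2}\lesssim\Lambda$ for all $j$. In that case $\p_s^jv(s,\cdot)$ is continuous in $s$ with values in $H^\gamma(\RR)$, with norm $O(\Lambda)$. The converse holds when $v$ is supported in $|s|\le1$.
\end{itemize}

\begin{lemma}\label{lem:tang}
For every cut-off $\chi$ we have $\chi\tph=O_{1/2}(M)$.
\end{lemma}

\begin{proof}
A function in $H^{1/2}$ that vanishes on $\Sigma$ is a limit of smooth functions supported away from $\overline\Sigma$: translate its two halves outwards and mollify. It therefore pairs to zero with every $H^{-1/2}$ distribution supported in $\overline\Sigma$, such as $\chi\tq$.

Test \eqref{loc} with $v=\chi\tph$. The commutator has order zero and $L^{4/3}\subset H^{-1/2}$. Thus \eqref{coercive} gives
$$\|v\|_{H^{1/2}}\lesssim\|\chi'\tph\|_{L^{4/3}}+M\lesssim M .$$

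Suppose that the bound holds for up to $j$ derivatives in $s$, for every cut-off. Then $\p_s^j(\chi\tq)\in H^{-1/2}$ by \eqref{loc}. Let $\Delta$ be a difference quotient in $s$ with small step, and apply $\Delta\p_s^j$ to \eqref{loc}. The commutators of $\cA$ with $\p_s$ and $\Delta$ map $H^{1/2}$ to $H^{-1/2}$ uniformly. Also $\Delta$ maps $H^{1/2}$ to $H^{-1/2}$ uniformly, which takes care of the term containing $[\cA,\chi]$. Hence
$$\big\|\cA(\Delta\p_s^jv)+\Delta\p_s^j(\chi\tq)\big\|_{H^{-1/2}}\lesssim M .$$
Test with $\Delta\p_s^jv$, which vanishes on $\Sigma$. The term with $\tq$ drops out, and we get $\|\Delta\p_s^jv\|_{H^{1/2}}\lesssim M$. Let the step tend to zero.
\end{proof}

\subsection{The equation on a cross-section}

Let $L$ be convolution in $y$ with $-\pi^{-1}\theta(y)\log|y|$, where $\theta\in C_c^\infty(\RR)$ equals $1$ on $[-1,1]$. Let
$$B(s,y)=\lambda(s)\,a\big(D\Psi(s,y)^{-T}e_2\big).$$
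The matrices $B$ and $B^{-1}$ have uniformly bounded derivatives.

\begin{lemma}\label{lem:cross}
Let $\gamma\in[\frac12,1]$ and $\Lambda\ge M$. If $\chi\tph=O_\gamma(\Lambda)$ for every cut-off $\chi$, then
$$f:=L(\chi\tq)+B\chi\tph=O_{\gamma+1}(\Lambda).$$
\end{lemma}

\begin{proof}
Since $a$ is even, $\lambda a(D\Psi^{-T}\xi)-B|\xi|$ vanishes when $\xi_s=0$. It is therefore $\xi_s$ times a smooth symbol of degree zero. So $\cA(\chi\tph)-\la D\ra(B\chi\tph)$ is a sum of uniform operators of order zero applied to $\chi\tph$ and to $\p_s(\chi\tph)$. By \eqref{loc},
$$\chi\tq+\la D\ra(B\chi\tph)=O_\gamma(\Lambda).$$
It follows that $\chi\tq=O_{\gamma-1}(\Lambda)$ and $\la D\ra^{-1}(\chi\tq)+B\chi\tph=O_{\gamma+1}(\Lambda)$.

The multiplier of $L$ is bounded, and equals $|\xi_y|^{-1}+O(|\xi_y|^{-3})$ for $|\xi_y|\ge1$. It thus differs from $\la\xi\ra^{-1}$ by $O(\la\xi_s\ra^2\la\xi_y\ra^{-3})$. Hence $(L-\la D\ra^{-1})(\chi\tq)=O_{\gamma+2}(\Lambda)$.
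\end{proof}

The next lemma is the classical solution of the logarithmic equation on an interval, with the dependence on $\tau$ made explicit. Its proof is in Appendix \ref{app:1d}.

\begin{lemma}\label{lem:1d}
Let $0<\tau\le1/8$. Let $v\in H^{-1/2}(\RR)$ be supported in $[-\tau,\tau]$, and suppose that $-\pi^{-1}\log|\cdot|*v=f$ in $(-\tau,\tau)$, with $f\in W^{1,8}(-\tau,\tau)$. Then
$$v(y)=\frac{Q+e(y)}{\pi\sqrt{\tau^2-y^2}},\qquad Q=\int v,$$
and
$$|Q|\le\frac{\pi\|f\|_\infty}{\log(2/\tau)},\qquad\|v\|_{L^{4/3}}\lesssim\tau^{-1/4}\big(\|f\|_\infty+\|f'\|_{L^8}\big).$$
If $f'\in C^{1/4}$, then $e$ is continuous on $[-\tau,\tau]$ and $\|e\|_\infty\lesssim\tau\|f'\|_{C^{1/4}}$.
\end{lemma}

We can now state the local expansion.

\begin{prop}\label{prop:local}
In the part $|x_1|\le\rho_0$ of the ligament,
\begin{equation}\label{localq}
q(x)=\frac{Q(x_1)+e(x)}{\pi\sqrt{(y_+-x_2)(x_2-y_-)}},\qquad Q(x_1)=\int_{y_-}^{y_+}q\,dx_2 ,
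\end{equation}
and $q$ has no singular part on the fronts. Here $Q$ is $C^1$ and $e$ is continuous up to the fronts. With $r=r(x_1)$ and $t=t(x_1)$,
\begin{equation}\label{localest}
|Q|+r|Q'|+\int_{y_-}^{y_+}|q|\,dx_2\lesssim\frac{M(r)}t,\qquad|e|\lesssim r^{3/4}M(r).
\end{equation}
\end{prop}

\begin{proof}
It is enough to use cut-offs $\chi=\chi_1(s)\chi_2(y)$ with $\chi_2=1$ on $[-\frac14,\frac14]$, since these exhaust $U$. By Lemmas \ref{lem:tang} and \ref{lem:cross}, $f=O_{3/2}(M)$. On $\Sigma$ we have $\tph=0$, so $L(\chi\tq)=f$ there.

For each $s$ and $j$, apply Lemma \ref{lem:1d} to $\p_s^j(\chi\tq)(s,\cdot)$, using $H^{3/2}(\RR)\subset W^{1,8}\cap L^\infty$. Since $\log(2/\tau)\asymp t$, this gives
$$\Big|\p_s^j\int\chi\tq\,dy\Big|\lesssim\frac Mt,\qquad\|\p_s^j(\chi\tq)(s,\cdot)\|_{L^{4/3}}\lesssim\tau^{-1/4}M .$$
As $L^{4/3}(\RR)\subset H^{-1/4}(\RR)$, we get $\chi\tq=O_{-1/4}(\tau^{-1/4}M)$. Therefore
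$$\chi\tph=B^{-1}\big(f-L(\chi\tq)\big)=O_{3/4}(\tau^{-1/4}M).$$
A second use of Lemma \ref{lem:cross} gives $f=O_{7/4}(\tau^{-1/4}M)$. Since $H^{7/4}(\RR)\subset C^{1,1/4}$, the last part of Lemma \ref{lem:1d} shows that $e$ is continuous in both variables and that $|e|\lesssim\tau^{3/4}M\lesssim r^{3/4}M$.

Finally, $\tq\,dy=q\,dx_2$ and $r\lambda\sqrt{\tau^2-y^2}=\sqrt{(y_+-x_2)(x_2-y_-)}$. Take $\chi_1=1$ near $s=0$ and recall that $s_0$ was arbitrary.
\end{proof}

\section{Asymptotic expansion of the stress intensity factors}\label{sec:global}

\subsection{Relations between the scales}

Fix a smooth cut-off $\chi_0$ supported in the disk $B_{\rho_0}$ and equal to $1$ on $B_{\rho_0/2}$. Then
\begin{equation}\label{rep}
\varphi=F-G*(\chi_0q),\qquad F=G*p-A^{-1}\big((1-\chi_0)q\big).
\end{equation}
By \eqref{load}, $G*p$ is $O(1)$ and its gradient is $O(1/\delta)$. By \eqref{energy}, the second term of $F$ is $O(\delta^{1/2})$ both in $L^4(\RR^2)$ and in $C^1(B_{\rho_0/4})$.

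From now on $r=e^{-t}$, and $M$ is regarded as a function of $t$. Set
$$t_0=\log(1/\rho_0),\qquad t_1=\log(1/\delta),\qquad T=\tfrac1n\log(1/\ep).$$
For $t_1\le t\le T$ define
$$V(t)=F(0)-\int_{|x_1|>r}G(x)\,\chi_0q\,dx,$$
$$M^*(t)=\sup_{t_0\le t'\le T}e^{-|t-t'|/2}\,\frac{M(t')}{t'},\qquad b(t)=e^{-(t-t_1)/2}.$$
The function $V$ does not depend on the choice of $\delta$ in \eqref{load}.

\begin{lemma}\label{lem:scales}
For $t_1\le t\le T$ we have
\begin{align}
\|\varphi-V(t)\|_{L^{4/3}(\omega_r)}&\lesssim M^*(t)+b(t),\label{s1}\\
|2(n-1)\,t\,gQ(s)-V(t)|&\lesssim M^*(t)+b(t)\qquad\text{if }r(s)=r,\label{s2}\\
|V'(t)+\alpha V(t)/t|&\lesssim\big(M^*(t)+b(t)\big)/t ,\label{s3}
\end{align}
where $\alpha=1/(n-1)$.
\end{lemma}

\begin{proof}
Put $Z(s)=r^{3/4}\max(r,|s|)^{-7/4}$. Use \eqref{localest} and substitute $|x_1|=e^{-t'}$ where $|x_1|>\ep^{1/n}$. This gives
\begin{equation}\label{tail}
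\int Z(x_1)|\chi_0q|\,dx\lesssim\int_{t_0}^Te^{-\frac34|t-t'|}\frac{M(t')}{t'}\,dt'+e^{-(T-t)}\frac{M(T)}T\lesssim M^*(t).
\end{equation}

\emph{Proof of \eqref{s1}.} The bounds on $F$ give $\|F-F(0)\|_{L^{4/3}(\omega_r)}\lesssim(r/\delta)^{3/4}\le b(t)$. For $x'$ in the ligament we claim that
$$\big\|G(\cdot-x')-\mathbf 1_{\{|x_1'|>r\}}G(x')\big\|_{L^{4/3}(\omega_r)}\lesssim Z(x_1').$$
If $|x_1'|\le r$, the norm is $O(1/r)$ by scaling. If $|x_1'|>r$, then $|x'|\asymp|x_1'|$. On $|x|<|x'|/2$ the difference is $O(|x|/|x'|^2)$. On $|x|>|x'|/2$ we estimate the two terms separately, using that $\omega_r$ has density at most $r|x|^{-3}$. Each region contributes $O(r^{3/4}|x'|^{-7/4})$. Now \eqref{s1} follows from \eqref{rep}, Minkowski's inequality and \eqref{tail}.

\emph{Proof of \eqref{s2}.} Evaluate \eqref{rep} at $x_0=(s,m(s))$. Both sides are continuous near $x_0$, and $\varphi(x_0)=0$. We have $|F(x_0)-F(0)|\lesssim r/\delta\le b(t)$.

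For $x'$ in the ligament with $|x_1'|>2r$, we have $|G(x_0-x')-G(x')|\lesssim r/|x_1'|^2$. For $|x_1'|\le2r$, the kernel $G(x_0-x')$ is $O(1/r)$ when $|x_1'-s|\ge r/4$, and $G(x')$ is $O(1/r)$ when $|x_1'|>r$. So by \eqref{tail},
$$V(t)=I+O(M^*+b),\qquad I=\int_{|x_1'-s|<r/4}G(x_0-x')\,q(x')\,dx' .$$

Write $x'=(s+z,\ m(s+z)+h(s+z)\eta/2)$ and $d\mu=d\eta/(\pi\sqrt{1-\eta^2})$. By \eqref{localq}, $q\,dx'=(Q+e)\,d\mu\,dz$. By \eqref{geom}, with $h=h(s)$,
$$|x_0-x'|\gtrsim|z|+h|\eta|,\qquad\Big|G(x_0-x')-\frac g{|z|}\Big|\lesssim\frac{r|z|+h}{z^2}.$$
Use the first bound for $|z|<h$ and the second for $h<|z|<r/4$. Since $\log(r/h)=(n-1)t+O(1)$, we get
$$\iint G(x_0-x')\,d\mu\,dz=2(n-1)\,t\,g+O(1),\qquad\iint|G(x_0-x')|\,d\mu\,dz\lesssim t .$$
By \eqref{localest}, $|Q(s+z)-Q(s)|\lesssim|z|M/(rt)$ and $|e|\lesssim r^{3/4}M$. Hence
$$I=2(n-1)\,t\,gQ(s)+O(M/t).$$
As $M/t\le M^*$, this proves \eqref{s2}.

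\emph{Proof of \eqref{s3}.} On the cross-sections $x_1=\pm r$ we have $|x_2|\lesssim r^2$, so $rG(x)=g+O(r)$. Differentiating the definition of $V$ gives
$$V'(t)=-g\big(Q(r)+Q(-r)\big)+O(rM/t).$$
Insert \eqref{s2} and use $r\lesssim1/t$.
\end{proof}

\subsection{Decay of the crack opening}\label{sec:ode}

Put $W(t)=(t/t_1)^\alpha V(t)$.

\begin{prop}\label{prop:ode}
There is $\delta_*>0$ such that, for $\ep^{1/n}\le\delta\le\delta_*$ and $t_1\le t\le T$,
$$M(t)\lesssim(t_1/t)^\alpha,\qquad M^*(t)\lesssim t_1^\alpha\,t^{-1-\alpha},$$
$$|W(t)-W(T)|\lesssim1/t,\qquad|W(T)-(G*P)(0)|\lesssim1/t_1 .$$
\end{prop}

\begin{proof}
Let $S=\max_{t_1\le t\le T}(t/t_1)^\alpha M(t)$, which is finite. For $t'\le t_1$, \eqref{crude} gives $M(t')\lesssim e^{-(t_1-t')/2}\le1$. Since $e^{-|t-t'|/2}(t/t')^{1+\alpha}\lesssim1$, it follows that
\begin{equation}\label{Mstar}
M^*(t)\lesssim(S+1)\,t_1^\alpha\,t^{-1-\alpha}.
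\end{equation}
By \eqref{s3},
$$|W'(t)|\lesssim(S+1)\,t^{-2}+(t/t_1)^\alpha\,b(t)/t .$$
The function $(t/t_1)^\alpha b(t)$ is bounded and has bounded integral over $(t_1,\infty)$. Therefore
\begin{equation}\label{Wosc}
|W(t')-W(t)|\lesssim(S+1)/t\qquad\text{for }t_1\le t\le t'\le T .
\end{equation}

Next, $F(0)=(G*P)(0)+O(\delta^{1/2})$. By \eqref{localest} and \eqref{crude},
$$|V(t_1)-F(0)|\lesssim\int_{t_0}^{t_1}e^{-(t_1-t')/2}\,\frac{dt'}{t'}\lesssim\frac1{t_1}.$$
Thus $W(t_1)=(G*P)(0)+O(1/t_1)$, and in particular $|W(t_1)|\lesssim1$.

Finally, \eqref{s1} gives $M\lesssim|V|+M^*+b$. Together with \eqref{Mstar} and \eqref{Wosc}, this yields
$$S\le C+C(S+1)/t_1,$$
with $C$ independent of $\ep$, $\delta$ and $P$. Choose $\delta_*\le\rho_0/10$ so that $\log(1/\delta_*)\ge2C$. Then $S\lesssim1$, and all the assertions follow.
\end{proof}

Now fix a load $p$, take $\delta=\delta_*$, and allow constants to depend on $p$. Define
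$$w_\ep=T^\alpha V(T).$$
This vector is linear in $p$ and bounded in $\ep$. Proposition \ref{prop:ode} gives $t^\alpha V(t)=w_\ep+O(1/t)$ and $M^*+b\lesssim t^{-1-\alpha}$. So, for $t_1\le t\le T$, \eqref{s1} and \eqref{s2} become
\begin{align}
\frac1{|B_r|}\int_{B_r}\varphi\,dx&=t^{-\alpha}\big(w_\ep+O(1/t)\big),\label{mean}\\
Q(s)&=\frac{\pi\,a(e_2)}{n-1}\,t^{-1-\alpha}\big(w_\ep+O(1/t)\big)\qquad\text{if }t(s)=t.\label{Qasym}
\end{align}

\subsection{The limit of the amplitude}

In this subsection $a$ is real and symmetric, and we write $\varphi_\ep$ for $\varphi$. The following lemma is proved in Appendix \ref{app:conv}.

\begin{lemma}\label{lem:conv}
For small $\ep$ and $0<\ep'<\ep$ we have $\|\varphi_\ep-\varphi_{\ep'}\|_{L^2}\lesssim\ep^{1/(16n)}$.
\end{lemma}

\begin{prop}\label{prop:limit}
The limit $w(p)=\lim_{\ep\to0}w_\ep$ exists, and $w_\ep=w(p)+O(1/T)$. The linear map $w$ is onto.
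\end{prop}

\begin{proof}
Let $\ep'<\ep$ be small, and take $t=T/32$, so that $r=\ep^{1/(32n)}$. By Lemma \ref{lem:conv}, the means of $\varphi_\ep$ and $\varphi_{\ep'}$ over $B_r$ differ by $O(r)$. Applying \eqref{mean} to both gives
$$|w_\ep-w_{\ep'}|\lesssim t^\alpha e^{-t}+1/t\lesssim1/T .$$
This proves the first assertion.

For the second, take $P=\vartheta z$ in \eqref{load}. Here $z$ is a unit vector, and $\vartheta\ge0$ is a fixed nonzero bump function, small enough for \eqref{load} to hold. Letting $\ep\to0$ in Proposition \ref{prop:ode} gives
$$w(p)=t_1^\alpha\big(\Gamma z+O(1/t_1)\big),\qquad\Gamma=\int G\vartheta\,dx .$$
The matrix $\Gamma$ is positive definite, because $G$ is. So the linear map $z\mapsto w(p)$ is invertible when $\delta$ is small.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\begin{equation}\label{defk}
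k(p)=\sqrt{2\pi}\;\frac{n^{n/(n-1)}}{n-1}\;a(e_2)\,w(p).
\end{equation}
This map is onto by Proposition \ref{prop:limit}. At a point of the ligament with $|x_1|\le\delta_*$ we have
$$t_1\le t\le T,\qquad t=\tfrac1n|\log h|+O(1),\qquad1+\alpha=\tfrac n{n-1}.$$
Also $e=O(r^{3/4})$, by \eqref{localest} and Proposition \ref{prop:ode}. Hence \eqref{Qasym} and Proposition \ref{prop:limit} give
$$Q+e=\sqrt{\pi/2}\;|\log h|^{-n/(n-1)}\big(k(p)+O(|\log h|^{-1})\big).$$
With \eqref{localq}, this is \eqref{mainq}.

At a front point $x$, the vertical distance from $x+dN$ to the front is $d\,(1+y_\pm'^2)^{1/2}(1+o(1))$. Since $Q+e$ is continuous up to the front, $K(x)$ exists and
$$K(x)=\sqrt{\frac2{\pi h}}\;\frac{Q(x_1)+e(x)}{(1+y_\pm'^2)^{1/4}} .$$
As $y_\pm'=O(r)$, we obtain \eqref{mainK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By \eqref{iso}, the normal and shear components decouple. All the preceding results apply to each block.

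(i) The normal block is a positive multiple of $(-\Delta)^{1/2}$. Let $\varphi[p]$ be the solution for a scalar load $p$, and write $1$ for a load equal to one near the cracks. The weak maximum principle gives
$$|\varphi[p]|\le\|p\|_\infty\,\varphi[1].$$
Insert this in \eqref{mean} with $t=T$ and let $\ep\to0$. We get $|w(p)|\le\|p\|_\infty\,w(1)$. Since $w$ is onto, $w(1)>0$.

(ii) The factor $\mu/2$ cancels in \eqref{defk}, so we may drop it. The shear block $|\xi|I+\beta\xi\xi^T/|\xi|$ satisfies (A) for complex $\beta$ with $\operatorname{Re}\beta>-1$, uniformly on compact sets.

Let $H_\ep(\beta)$ be the $2\times2$ matrix that sends a constant shear load to $T^\alpha$ times the mean of $\varphi$ over $B_{\ep^{1/n}}$. By \eqref{weak}, it is holomorphic in $\beta$. By \eqref{mean}, it is bounded on compact sets of $\beta$, uniformly for small $\ep$. By Proposition \ref{prop:limit}, it converges for real $\beta>-1$ to the matrix of $w$. Vitali's theorem shows that this limit extends holomorphically to the half-plane.

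At $\beta=0$ the system consists of two copies of the scalar problem, so the limit is a positive multiple of the identity by (i). Its determinant therefore has only finitely many zeros in $[-\frac12,1]$. This interval contains the values of $\beta$ for all $\nu\in(-1,\frac12)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:1d}}\label{app:1d}

Define
$$Q=\frac1{\log(2/\tau)}\int_{-\tau}^\tau\frac{f(y)\,dy}{\sqrt{\tau^2-y^2}},\qquad e(y)=\mathrm{p.v.}\!\int_{-\tau}^\tau\frac{\sqrt{\tau^2-z^2}\,f'(z)}{y-z}\,dz,$$
and let $v_0=(Q+e)/(\pi\sqrt{\tau^2-y^2})$ on $(-\tau,\tau)$, extended by zero. The bound on $Q$ is immediate.

The Hilbert transform is bounded on $L^8$, so
$$\|e(\tau\,\cdot)\|_{L^8(-1,1)}\lesssim\tau^{7/8}\|f'\|_{L^8}.$$
Since $(1-\eta^2)^{-1/2}\in L^{8/5}(-1,1)$, H\"older's inequality and scaling give the stated $L^{4/3}$ bound for $v_0$. If $f'\in C^{1/4}$, then $\sqrt{1-\eta^2}\,f'(\tau\eta)$, extended by zero, is in $C^{1/4}(\RR)$. Its Hilbert transform is then continuous and bounded by a multiple of $\|f'\|_{C^{1/4}}$. This gives the last assertion.

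It remains to show that $v=v_0$. The inversion formula for the finite Hilbert transform \cite[\S4.3]{Tricomi} states that
$$\int v_0=Q,\qquad-\frac1\pi\,\mathrm{p.v.}\!\int\frac{v_0(z)}{y-z}\,dz=f'(y)\quad\text{in }(-\tau,\tau).$$
So $-\pi^{-1}\log|\cdot|*v_0-f$ is constant on the interval. The probability measure $dy/(\pi\sqrt{\tau^2-y^2})$ has constant logarithmic potential $\log(2/\tau)$ there. Integrating against it shows that the constant is zero, by the choice of $Q$.

Thus $v-v_0\in H^{-1/2}$ is supported in $[-\tau,\tau]$ and has zero potential in the interval, so its logarithmic energy is zero. The interval has logarithmic capacity less than one, so the energy is positive definite on such distributions. Hence $v=v_0$. \qed

\section{Proof of Lemma \ref{lem:conv}}\label{app:conv}

Let $\cE(\psi)=\frac12\la A\psi,\psi\ra-\la p,\psi\ra$, and let $\cE_\ep$ be its minimum on $X_\ep$. By \eqref{weak},
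\begin{equation}\label{quad}
\cE(\psi)-\cE_\ep=\tfrac12\la A(\psi-\varphi_\ep),\psi-\varphi_\ep\ra\asymp[\psi-\varphi_\ep]^2\qquad\text{for }\psi\in X_\ep .
\end{equation}
Set $\rho=\ep^{1/(8n)}$ and $\chi_\rho=\chi(\cdot/\rho)$, where $\chi\in C_c^\infty(U)$ equals $1$ near the origin.

Repeat the first energy estimate in the proof of Lemma \ref{lem:tang} with the map $\Phi(x)=\rho x$. The term containing $q$ vanishes because $\chi_\rho^2\varphi_\ep\in X_\ep$. Since $M\lesssim1$ at scale $\rho$ by Proposition \ref{prop:ode}, we get
$$[\chi_\rho\varphi_\ep]\lesssim\rho^{1/2}.$$
The same bound holds for $\varphi_{\ep'}$.

Let $\psi=(1-\chi_\rho)\varphi_\ep$. By \eqref{quad}, $\cE(\psi)\le\cE_\ep+C\rho$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ and $\psi_2$ are the parts on the two cracks. By \eqref{geom}, their supports are at distance at least $c\rho^n$, which is much larger than $\ep$. So $\psi_1$ is the product of $\psi$ with a bounded function of Lipschitz constant $O(\rho^{-n})$, and $\|\psi_1\|_{H^{1/2}}\lesssim\rho^{-n}$. Define
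$$\psi'=\psi_1\big(\cdot+(\ep-\ep')e_2\big)+\psi_2\in X_{\ep'} .$$

The translation does not change $\la A\psi_1,\psi_1\ra$, and it changes the load term by $O(\ep)$. The cross term is an integral against the kernel of $A$, whose gradient is $O(\rho^{-4n})$ between the two supports. It therefore changes by $O(\ep\rho^{-4n})=O(\ep^{1/2})$. Hence
$$\cE_{\ep'}\le\cE(\psi')\le\cE_\ep+C\rho .$$
The same construction starting from $\varphi_{\ep'}$, with the same $\rho$, gives $\cE_\ep\le\cE_{\ep'}+C\rho$. So $\cE(\psi')-\cE_{\ep'}\lesssim\rho$, and \eqref{quad} yields $[\psi'-\varphi_{\ep'}]\lesssim\rho^{1/2}$.

Finally, $\|\psi'-\psi\|_{L^2}\lesssim\ep^{1/2}\rho^{-n}=\ep^{3/8}$. All the functions involved are supported in a fixed bounded set, where $[\,\cdot\,]$ controls the $L^2$ norm. Therefore $\|\varphi_\ep-\varphi_{\ep'}\|_{L^2}\lesssim\rho^{1/2}=\ep^{1/(16n)}$. \qed

\end{document}
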